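\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rg}{Rg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Eul}{Eul}

\begin{document}

\title[Torsion form and graph projections]
{Smoothness of the $L^2$-analytic torsion form via graph projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of So and Su that the $L^2$-analytic torsion form is smooth when the Novikov--Shubin invariant is positive. We express the fiberwise resolvent through the orthogonal projection onto the graph of the de Rham differential, so that one algebraic identity controls all derivatives along the base. The proof only needs the fibers to be of determinant class.
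\end{abstract}

\maketitle

\section{Introduction}

Let $Z\to M\xrightarrow{\pi}B$ be a fiber bundle and let $E$ be a flat vector bundle on $M$. If the fibers are closed, a choice of metrics and of a horizontal distribution determines the analytic torsion form of Bismut and Lott \cite{BL}. This form on $B$ extends the Ray--Singer torsion \cite{RS} of the fibers to higher degrees. It is an integral
\begin{equation}\label{Intro}
\tau=-\int_0^\infty\big(F^\wedge(t)-\text{counterterms}\big)\frac{dt}{t},
\end{equation}
where $F^\wedge(t)$ is a supertrace built from the heat operator of a super-connection (see \eqref{F} and Definition \ref{Torsion}). Convergence at $t=0$ is a matter of local index theory. Convergence at $t=\infty$ comes from the gap between $0$ and the rest of the spectrum of the fiberwise Laplacian.

When the fibers are normal coverings of closed manifolds, the degree zero part of \eqref{Intro} becomes the $L^2$-torsion of \cite{CM,L,M}, and the gap may be absent. Gong and Rothenberg \cite{GR} obtained a smooth $L^2$-torsion form for sufficiently large Novikov--Shubin invariants, and Heitsch and Lazarov \cite{HL} treated foliations. Azzali, Goette and Schick \cite{AGS} showed that \eqref{Intro} defines a continuous form if the Novikov--Shubin invariant is positive, or if the fibers are $L^2$-acyclic and of determinant class. So and Su \cite{SS} proved that the form is smooth in the first of these cases. They introduce Sobolev norms for kernels on $M\times_BM$, establish decay of the heat kernel in these norms by the method of \'Alvarez L\'opez and Kordyukov \cite{ALK}, and then carry out the analysis of the Duhamel expansion from \cite{AGS} in the same norms.

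Our purpose is to prove the theorem of So and Su without any of these three steps. In a local trivialization of the family, the fiberwise differential $d$ is constant and only the inner product moves. The resolvent of $\frac{\sqrt t}{2}(d^*-d)$ is a signed sum of the four entries of the orthogonal projection onto the graph of $\frac{\sqrt t}{2}d$, and this graph does not move. When the inner product changes, the difference of the projections onto two fixed subspaces is only multiplied on both sides by bounded factors, whose derivatives have bounds independent of the subspaces (Lemma \ref{Proj}). Hence decay in one fiber gives the same decay for all derivatives along the base. A contour integral and H\"older's inequality finish the proof. The argument applies to all families of determinant class, acyclic or not, a case which appears to be new.

Several ingredients are borrowed. The fiberwise operator $D(t)$ used below is due to Bismut and Lott, and is also the starting point of \cite{AGS}. Contour integrals of its resolvent, with Schatten norm estimates, were used for closed fibers by Bismut and Goette \cite{BG}; Su \cite{Su} adapted their methods to coverings. Fixing $d$ and moving the metric is the way in which the harmonic projection is studied in \cite{GR,BH}. Axelsson, Keith and McIntosh \cite{AKM} proved that resolvents of Hodge--Dirac operators depend holomorphically on the metric, with operator norm bounds uniform in the scale. The matrix of a graph projection is classical \cite{St}, and \eqref{Px} is a formula of Kerzman--Stein type \cite{KS}. Our contribution is to combine the last two so as to obtain trace norm decay of all derivatives.

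In Section 2 we fix the setting and state the standard facts that we use, none of which concerns large time. In Section 3 we prove the large time estimate for an abstract Hilbert complex. In Section 4 we apply it to the family and deduce the main result, Theorem \ref{Main}.

\section{Preliminaries}

This section describes the geometric data, which are those of \cite{SS}.

\subsection{The geometric setting}
Let $Z\to M\xrightarrow{\pi}B$ be a fiber bundle with connected fibers $Z_x$ over a closed Riemannian manifold of dimension $n$, and put $V=\Ker(d\pi)$. A finitely generated discrete group $G$ acts on $M$ from the right, freely, properly discontinuously and cocompactly. It acts on $B$ by isometries, and $\pi$ is equivariant. We fix an invariant metric on $V$, an invariant horizontal distribution, and a flat $G$-bundle $E$ with an invariant Hermitian metric. Then $M$ and its fibers are complete and have uniformly bounded geometry.

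We say that $G$ acts \emph{fiberwise} if it acts trivially on $B$. This is the case of a family of normal coverings $Z_x\to Z_x/G$, and it is the main one. Since \cite{SS} allows other actions, we treat them too.

Choose $\chi\in C_c^\infty(M)$ with $\chi\ge0$ and $\sum_{g\in G}g^*\chi=1$. For an invariant family $A$ of operators on $\wedge^\bullet V^*\otimes E$ with kernel $A(x,y,z)$, where $y,z\in Z_x$, set
\[
\tr_\Psi(A)(x)=\int_{Z_x}\chi(z)\,\tr A(x,z,z)\,d\mu_x(z),
\]
where $\mu_x$ is the Riemannian measure. The supertrace $\str_\Psi$ is defined likewise, also for operators with coefficients in $\wedge^\bullet T^*B$. For a fiberwise action, $\tr_\Psi(\cdot)(x)$ is Atiyah's von Neumann trace \cite{A} and does not depend on $\chi$.

\subsection{The heat operator}
Let $d_V$ be the fiberwise de Rham differential with coefficients in $E$. Let $\Delta=(d_V+d_V^*)^2$, and let $\Pi$ be the orthogonal projection onto the $L^2$-kernel of $\Delta$. Denote by $N$ and $N_\Omega$ the vertical and horizontal degree operators. Half the difference between the adjoint of the rescaled flat Bismut super-connection and the super-connection itself is the fiberwise operator
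\begin{equation}\label{D}
D(t)=\tfrac{\sqrt t}{2}(d_V^*-d_V)+\Omega+t^{-1/2}\,\Xi ;
\end{equation}
see \cite[Section III]{BL}. Here $\Omega$ and $\Xi$ are smooth invariant tensors with values in $\operatorname{End}(\wedge^\bullet V^*\otimes E)$. The first is a horizontal $1$-form commuting with $N$, and the second is a horizontal $2$-form. Put
\begin{equation}\label{F}
f(z)=(1+2z^2)e^{z^2},\qquad
F^\wedge(t)=(2\pi i)^{-N_\Omega/2}\str_\Psi\Big(\frac N2f(D(t))\Big).
\end{equation}

The kernel of $e^{tD(1)^2}$ is smooth in $(t,x,y,z)$ for $t>0$. As $t\to0$, its restriction to the diagonal has an asymptotic expansion in the powers $t^{j-\dim Z/2}$, $j\geq0$, with smooth, locally determined coefficients. The expansion holds with all derivatives, uniformly on compact sets. This is the usual parametrix construction; see \cite[Chapter 2 and Appendix to Chapter 9]{BGV}, and \cite{He} for non-compact fibers. In particular,
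\begin{equation}\label{Weyl}
\sup_{x\in B}\tr_\Psi(e^{-s\Delta})(x)\le C(1+s^{-\dim Z/2}),\qquad s>0.
\end{equation}
By \eqref{D} we have $F^\wedge(t)=(2\pi it)^{-N_\Omega/2}(1+2t\partial_t)\str_\Psi(\frac N2e^{tD(1)^2})$. So $F^\wedge(t)$ is smooth, and there are finitely many smooth forms $b_j$, fiber integrals of local expressions against $\chi$, such that
\begin{equation}\label{Small}
F^\wedge(t)=\sum_{j=0}^Jb_j\,t^{-j/2}+O(t^{1/2})\quad\text{in every $C^m(B)$ as }t\to0.
\end{equation}

For a fiberwise action, locality shows that the $b_j$ are the same as for the bundle of closed manifolds $M/G\to B$. For that bundle, \cite[Theorem 3.21]{BL} states that $F^\wedge(t)\to\frac14\dim(Z)\rk(E)\Eul(Z/G)$ as $t\to0$, where $\Eul$ is the Euler characteristic. The $L^2$-index theorem \cite{A} gives $\rk(E)\Eul(Z/G)=\str_\Psi(\Pi)$. Therefore
\begin{equation}\label{Zero}
\lim_{t\to0}F^\wedge(t)=\tfrac14\dim(Z)\str_\Psi(\Pi)\qquad\text{if $G$ acts fiberwise.}
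\end{equation}

\subsection{The Novikov--Shubin invariant}
Let $K$ be the closure of the image of $G$ in the isometry group of $B$. It is a compact Lie group, and $dk$ denotes its Haar probability measure. For a fiberwise action $K$ is trivial. Put $\theta_x(t)=\tr_\Psi(e^{-t\Delta}-\Pi)(x)$.

\begin{dfn}\label{NS}
The family has \emph{positive Novikov--Shubin invariant} if $\sup_x\theta_x(t)=O(t^{-\gamma})$ as $t\to\infty$, for some $\gamma>0$. It is of \emph{determinant class} if
\[
\int_1^\infty\int_K\theta_{xk}(t)\,dk\,\frac{dt}t<\infty\qquad\text{for every }x\in B.
\]
\end{dfn}

The first condition is the hypothesis of \cite{SS}, where it is written for the integral of $\chi(z)\,|(e^{-t\Delta}-\Pi)(x,y,z)|^2$ over $Z_x\times Z_x$, which equals $\theta_x(2t)$. It clearly implies the second.

\section{Large time behavior of the resolvent}

In this section we prove the main estimate. No geometry is involved.

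\subsection{A Hilbert complex with a moving inner product}\label{Abstract}
Let $\cN$ be a von Neumann algebra on a Hilbert space $\cH$, with a faithful normal semifinite trace $\tr$. Write $\|\cdot\|$ for the operator norm and $\|A\|_1=\tr|A|$ for the norm of $L^1(\cN)$. We use H\"older's inequality \cite{FK} in the form
\begin{equation}\label{Holder}
\|A_0SA_1S\cdots SA_p\|_1\le\tr(S^p)\prod_{j=0}^p\|A_j\|\qquad(A_j,S\in\cN,\ S\ge0,\ p\ge1).
\end{equation}
Let $U\subset\mathbb R^n$ be a ball with center $o$. Suppose that we have the following data.
\begin{enumerate}
\item[(A1)] A closed, densely defined operator $d$ affiliated with $\cN$, such that $\Rg d\subset\Ker d$.
\item[(A2)] Smooth maps $h,\Omega,\Xi:U\to\cN$, bounded together with each of their derivatives, such that $h=h^*$, $h(o)=1$ and $\|1-h\|\le\frac12$.
\end{enumerate}
For the inner product $\langle v,w\rangle_x=\langle h(x)v,w\rangle$, let $d_x^*$ be the adjoint of $d$, let $\Delta_x=dd_x^*+d_x^*d$, and let $\Pi_x$ be the orthogonal projection onto $\Ker\Delta_x$. As in any Hilbert complex \cite{BrL}, the operator $d_x^*-d$ is skew-adjoint for $\langle\cdot,\cdot\rangle_x$, its square is $-\Delta_x$, and there is an orthogonal decomposition
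\begin{equation}\label{Hodge}
\cH=\Ker\Delta_x\oplus\overline{\Rg d}\oplus\overline{\Rg d_x^*},
\end{equation}
whose first two summands make up $\Ker d$. Our last assumption concerns the center only.
\begin{enumerate}
\item[(A3)] The operator $S=(1+\Delta_o)^{-1/2}$ satisfies $\tr(S^p)<\infty$ for some integer $p\ge1$.
\end{enumerate}

For $t\ge1$ put
\[
q_t=(1+\tfrac t4\Delta_o)^{-1/2}(1-\Pi_o),\qquad
\ell_t=q_t\,1_{(0,1]}(\Delta_o),\qquad
\varepsilon(t)=\tr\ell_t+t^{-1/2}.
\]
By the spectral theorem,
\begin{equation}\label{Split}
\Pi_o=\Pi_oS,\qquad q_t=a_tS,\qquad q_t=\ell_t+t^{-1/2}a_t'S,\qquad\text{with }\|a_t\|,\|a_t'\|\le3.
\end{equation}

\begin{lem}\label{Eps}
We have $\varepsilon(t)\to0$ as $t\to\infty$. If $\int_1^\infty\tr(e^{-t\Delta_o}-\Pi_o)\frac{dt}t$ is finite, then so is $\int_1^\infty\varepsilon(t)\frac{dt}t$.
\end{lem}

\begin{proof}
Let $\nu$ be the trace of the spectral measure of $\Delta_o$, restricted to $(0,1]$. It is a finite measure by (A3), and $\tr\ell_t=\int(1+t\mu/4)^{-1/2}d\nu(\mu)$. Dominated convergence gives the first claim. For the second, split the following integral at $t=1/\mu$:
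\[
\int_1^\infty(1+t\mu/4)^{-1/2}\,\frac{dt}t\le\log\frac1\mu+4\le e\int_1^\infty e^{-t\mu}\,\frac{dt}t+4 .
\]
Now integrate against $\nu$.
\end{proof}

Put $\Omega_t=\Omega+t^{-1/2}\Xi$, $\Omega_\infty=\Omega$ and $D(t)=\frac{\sqrt t}2(d_x^*-d)+\Omega_t$. Let $c=1+2\sup_U(\|\Omega\|+\|\Xi\|)$, and let $\cC$ be the positively oriented boundary of the strip $|\operatorname{Re}\lambda|<c$. The next definition keeps track of derivatives.

\begin{dfn}
Consider families $A_t(x,\lambda)\in\cN$, where $t\in[1,\infty]$, $x\in U$ and $\lambda\in\cC$. A family is \emph{tame} if it is smooth in $x$, each $\partial_x^\alpha A$ is continuous in $(x,\lambda)$, and $\|\partial_x^\alpha A\|\le C_\alpha|\lambda|^{C_\alpha}$ with $C_\alpha$ independent of $t,x,\lambda$. A matrix is tame if its entries are. If $s_t\in\cN$ does not depend on $x$ or $\lambda$, then $\langle s_t\rangle$ denotes the set of finite sums of families $As_tA'$ with $A$ and $A'$ tame.
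\end{dfn}

We set $q_\infty=\ell_\infty=0$. Sums and products of tame families are tame. If $A$ is tame and invertible with $\|A^{-1}\|\le C|\lambda|^C$, then $A^{-1}$ is tame, because $\partial(A^{-1})=-A^{-1}(\partial A)A^{-1}$.

\subsection{The graph projection}
We shall use twice the identity
\begin{multline}\label{Id}
(1-aw)^{-1}a-a'(1-w'a')^{-1}\\
=(1-aw)^{-1}\big(a-a'+a(w-w')a'\big)(1-w'a')^{-1},
\end{multline}
which holds whenever the inverses exist, as one sees by clearing them.

Let $P$ be an orthogonal projection on $\cH$ or on $\cH\oplus\cH$; in the second case $h$ acts diagonally. Denote by $P^x$ the projection with the same range which is orthogonal for $\langle\cdot,\cdot\rangle_x$.

\begin{lem}\label{Proj}
Write $h=h(x)$ and $u=1-h$. For any two orthogonal projections $P$ and $\tilde P$,
\begin{equation}\label{Diff}
P^x-\tilde P^x=(1-Pu)^{-1}\,(P-\tilde P)\,(1-u\tilde P)^{-1}h .
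\end{equation}
\end{lem}

\begin{proof}
The inverses exist because $\|u\|\le\frac12$. Given $v$, let $v'=(1-uP)^{-1}hv$. Then $h(v-Pv')=(1-P)v'$, so $v-Pv'$ is orthogonal to $\Rg P$ for $\langle\cdot,\cdot\rangle_x$. Thus
\begin{equation}\label{Px}
P^x=P(1-uP)^{-1}h=(1-Pu)^{-1}Ph .
\end{equation}
Now apply \eqref{Id} with $a=P$, $a'=\tilde P$ and $w=w'=u$.
\end{proof}

The inverses in \eqref{Diff} have norm at most $2$, whatever the projections are. So if $P$ and $\tilde P$ have entries in $\cN$ and depend in any way on $t$, the outer factors in \eqref{Diff} are tame.

Define $R_t=\big(1-\frac{\sqrt t}2(d_x^*-d)\big)^{-1}$ and $R_\infty=\Pi_x$.

\begin{lem}\label{Free}
We have $R_t-R_\infty\in\langle q_t\rangle$ and $R_t\in\langle S\rangle$. In particular $R_t$ is tame.
\end{lem}

\begin{proof}
Let $T=\frac{\sqrt t}2d$. Let $P_t$ be the orthogonal projection of $\cH\oplus\cH$ onto the graph of $T$, and $P_\infty$ the one onto $\Ker d\oplus\overline{\Rg d}$. These subspaces do not depend on $x$. Writing $T^*=\frac{\sqrt t}2d_x^*$, we have the classical formula
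\[
P_t^x=\begin{pmatrix}(1+T^*T)^{-1}&T^*(1+TT^*)^{-1}\\ T(1+T^*T)^{-1}&1-(1+TT^*)^{-1}\end{pmatrix}.
\]
Let $Q=(1+TT^*+T^*T)^{-1}(1-\Pi_x)$, and let $\Pi',\Pi''$ be the projections onto the second and third summands of \eqref{Hodge}. Evaluating on each summand of \eqref{Hodge} gives
\begin{equation}\label{Matrix}
P_t^x-P_\infty^x=\begin{pmatrix}\Pi''Q&T^*Q\\ TQ&-\Pi'Q\end{pmatrix}.
\end{equation}
On the other hand $R_t=(1+T^*-T)(1+TT^*+T^*T)^{-1}$, so
\begin{equation}\label{Entries}
R_t-R_\infty=(1+T^*-T)Q=\begin{pmatrix}1&-1\end{pmatrix}(P_t^x-P_\infty^x)\begin{pmatrix}1\\1\end{pmatrix}.
\end{equation}
At $x=o$ we have $Q=q_t^2$, and $q_t$, $Tq_t$, $T^*q_t$ are contractions. By \eqref{Matrix}, each entry of $P_t-P_\infty$ is therefore a contraction times $q_t$. Now \eqref{Diff} and \eqref{Entries} give $R_t-R_\infty\in\langle q_t\rangle$.

Next apply \eqref{Diff} to the projections onto $\Ker d$ and $\overline{\Rg d}$. This gives $R_\infty\in\langle\Pi_o\rangle$. By \eqref{Split}, both $\langle\Pi_o\rangle$ and $\langle q_t\rangle$ lie in $\langle S\rangle$.
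\end{proof}

\subsection{The main estimate}
For $\lambda\in\cC$ put
\[
\cR_t(\lambda)=(\lambda-D(t))^{-1},\qquad\cR_\infty(\lambda)=(\lambda-\Pi_x\Omega\Pi_x)^{-1}\Pi_x .
\]
The operator norms for $\langle\cdot,\cdot\rangle_x$ and $\langle\cdot,\cdot\rangle$ differ by a factor of at most $2$. In the former, $\Omega_t$ has norm at most $c-1$, and the resolvent at $\lambda$ of a skew-adjoint operator has norm at most $1/c$. By the Neumann series, $\cR_t(\lambda)$ exists and $\|\cR_t(\lambda)\|\le2$ for $1\le t\le\infty$.

\begin{lem}\label{Full}
We have $\cR_t\in\langle S\rangle$ and $\cR_t-\cR_\infty\in\langle\ell_t\rangle+t^{-1/2}\langle S\rangle$.
\end{lem}

\begin{proof}
The family $w_t=1-\lambda+\Omega_t$ is tame, and
\[
\cR_t-R_t=R_tw_t\cR_t=\cR_tw_tR_t .
\]
For finite $t$ this is the second resolvent identity, and for $t=\infty$ it is the same identity on $\Rg\Pi_x$. It shows that $1-R_tw_t$ and $1-w_tR_t$ have the inverses $1+\cR_tw_t$ and $1+w_t\cR_t$. These have norm $O(|\lambda|)$, so they are tame. By Lemma \ref{Free},
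\[
\cR_t=(1-R_tw_t)^{-1}R_t=R_t(1-w_tR_t)^{-1}\in\langle S\rangle .
\]
By \eqref{Id},
\[
\cR_t-\cR_\infty=(1-R_tw_t)^{-1}\big(R_t-R_\infty+t^{-1/2}R_t\,\Xi\,R_\infty\big)(1-w_\infty R_\infty)^{-1}.
\]
The second claim now follows from Lemma \ref{Free} and \eqref{Split}.
\end{proof}

With $f$ as in \eqref{F}, define
\begin{equation}\label{Cauchy}
\Phi_t=\frac1{2\pi i}\int_{\cC}f(\lambda)\cR_t(\lambda)\,d\lambda,\qquad1\le t\le\infty .
\end{equation}
The integral converges because $f$ has Gaussian decay on $\cC$. It is the holomorphic functional calculus on a strip \cite[Chapter 4]{Ha}. Thus $\Phi_t=(1+2D(t)^2)e^{D(t)^2}$ for finite $t$, where $e^{sD(t)^2}$ is the heat semigroup generated by $D(t)^2$, and $\Phi_\infty=f(\Pi_x\Omega\Pi_x)\Pi_x$.

\begin{thm}\label{Estimate}
Assume \textup{(A1)--(A3)}. For $1\le t\le\infty$, the map $\Phi_t:U\to L^1(\cN)$ is smooth. For every multi-index $\alpha$ there is a constant $C_\alpha$ such that
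\[
\sup_{x\in U}\big\|\partial_x^\alpha(\Phi_t-\Phi_\infty)\big\|_1\le C_\alpha\,\varepsilon(t),\qquad t\ge1.
\]
\end{thm}

\begin{proof}
We have $\cR_t(\lambda)=\cR_t(c)+(c-\lambda)\cR_t(c)\cR_t(\lambda)$, and any polynomial multiple of $f$ has integral zero over $\cC$. Using these facts $p-1$ times turns \eqref{Cauchy} into
\[
\Phi_t=\frac1{2\pi i}\int_{\cC}(c-\lambda)^{p-1}f(\lambda)\,W_t\,d\lambda,\qquad W_t=\cR_t(c)^{p-1}\cR_t(\lambda).
\]
By Lemma \ref{Full}, $W_t$ is a finite sum of products $A_0SA_1\cdots SA_p$ with all $A_j$ tame. Replacing the $p$ factors of $W_t$ by those of $W_\infty$ one at a time, we see that $W_t-W_\infty$ is a finite sum of terms
\[
A_0\,\ell_t\,A_1\qquad\text{and}\qquad t^{-1/2}A_0SA_1\cdots SA_p ,
\]
again with all $A_j$ tame. The operators $S$ and $\ell_t$ do not depend on $x$. By \eqref{Holder} and the Leibniz rule, $W_t$ is therefore smooth with values in $L^1(\cN)$, its derivatives grow at most polynomially in $\lambda$, and
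\[
\|\partial_x^\alpha(W_t-W_\infty)\|_1\le C|\lambda|^C\big(\tr\ell_t+t^{-1/2}\tr(S^p)\big)
\]
with $C$ independent of $t,x,\lambda$. Integrate over $\cC$.
\end{proof}

\section{Smooth convergence}

In this section we return to the setting of Section 2 and prove that the torsion form is smooth.

\subsection{The large time estimate for the family}

\begin{thm}\label{Large}
Suppose that the family is of determinant class. Then $\str_\Psi(\Pi)$ and $\str_\Psi(N\Pi)$ are smooth, and there is a smooth form $F^\wedge(\infty)$ such that
\[
\int_1^\infty\|F^\wedge(t)-F^\wedge(\infty)\|_{C^m(B)}\,\frac{dt}t<\infty\qquad\text{for all }m.
\]
If $G$ acts fiberwise, then $F^\wedge(\infty)=\frac12\str_\Psi(N\Pi)$.
\end{thm}

\begin{proof}[Proof for a fiberwise action]
Fix $o\in B$ and a small geodesic ball $U$ about it. Normal coordinates identify each $\wedge^\bullet T_x^*B$, $x\in U$, with a fixed algebra $\Lambda$. Horizontal lifts of the radial geodesics, and parallel transport of $E$ along them, identify $(Z_x,E)$ with $(Z_o,E)$ equivariantly. Since $E$ is flat, $d_V$ becomes independent of $x$.

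Let $\cH=\Lambda\otimes L^2(Z_o,\wedge^\bullet V^*\otimes E)$, on which form-valued operators act with the usual sign rule. Let $\cN$ be the algebra of bounded $G$-invariant operators on $\cH$. Its trace is $\tr A=\Tr(\chi^{1/2}A\chi^{1/2})$, where $\Tr$ is the ordinary trace. We check the assumptions of Section \ref{Abstract}.

For (A1), let $d$ be the closure of $d_V$. For (A2), the $L^2$ inner product of $Z_x$ is $\langle h(x)\cdot,\cdot\rangle$ for a positive bundle endomorphism $h(x)$ with $h(o)=1$. The tensors $h,\Omega,\Xi$ are smooth and invariant, and $Z_o/G$ is compact. Hence they are smooth maps into $\cN$, and (A2) holds after shrinking $U$. Finally (A3) holds for $p>\dim Z$, by \eqref{Weyl} and the formula
\[
S^p=\frac1{\Gamma(p/2)}\int_0^\infty s^{p/2-1}e^{-s}e^{-s\Delta_o}\,ds .
\]

The fibers are complete, so $d_V^*-d_V$ is essentially skew-adjoint \cite{Ch}. Thus the operator $D(t)$ of Section 3 is the closure of \eqref{D}. The components of $\str_\Psi(A)$ are linear combinations of traces of matrix entries of $A$, so $\str_\Psi$ is given by a bounded linear map $L^1(\cN)\to\Lambda$. This map does not depend on $x$, because the trace depends neither on the cutoff function nor on the inner product.

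Let $F^\wedge(\infty)$ be given by \eqref{F} with $f(\Pi\Omega\Pi)\Pi$ in place of $f(D(t))$. By Theorem \ref{Estimate} it is smooth, and
\[
\|F^\wedge(t)-F^\wedge(\infty)\|_{C^m(U)}\le C_m\,\varepsilon(t).
\]
Since $\tr(e^{-t\Delta_o}-\Pi_o)=2^n\theta_o(t)$, Lemma \ref{Eps} shows that this bound is integrable against $dt/t$. Finitely many such balls cover $B$.

The degree zero part of $F^\wedge(\infty)$ is $\frac12\str_\Psi(N\Pi)$, which is therefore smooth. The same argument with $1$ in place of $N$ applies to $\str_\Psi(\Pi)$. Lastly, $X=\Pi\Omega\Pi$ is odd, nilpotent and of trace class, and it commutes with $N$. For $j\ge1$, the operator $2NX^{2j}$ is the supercommutator of $NX$ and $X^{2j-1}$, so its supertrace vanishes. As $f$ is even and $f(0)=1$, we get $F^\wedge(\infty)=\frac12\str_\Psi(N\Pi)$.
\end{proof}

\begin{proof}[Proof for a general action]
We make the same construction over all translates $Uk$, $k\in K$, at once. The group $G$ acts diagonally and cocompactly on $Y=\{(k,y)\in K\times M:\pi(y)=ok\}$. Let
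\[
\cH=\int_K^\oplus\Lambda\otimes L^2(Z_{ok},\wedge^\bullet V^*\otimes E)\,dk,\qquad
\tr A=\int_K\Tr(\chi^{1/2}A_k\chi^{1/2})\,dk ,
\]
and let $\cN$ consist of the $G$-invariant, essentially bounded measurable families $A=(A_k)$. Then $\tr$ is the faithful normal semifinite trace given by the invariant measure $dk$ \cite{Co}.

For $x\in U$, identify $(Z_{xk},E)$ with $(Z_{ok},E)$ by radial transport, and $\wedge^\bullet T^*_{xk}B$ with $\Lambda$ by $k^*$. These identifications are equivariant because $G$ acts by isometries. So (A1)--(A3) hold as before, with $Y/G$ in place of $Z_o/G$. Also $\tr(e^{-t\Delta_o}-\Pi_o)=2^n\int_K\theta_{ok}(t)\,dk$. Hence Theorem \ref{Estimate} and Lemma \ref{Eps} apply.

It remains to pass from $L^1(\cN)$ to forms on $B$. The cutoff $\chi$ is transported to functions $\chi_x$ on $Y$, which are smooth in $x$ and supported in one compact set. Choose $\eta\in C_c(Y)$ with $0\le\eta\le1$ and $\eta=1$ on that set. Then
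\begin{equation}\label{Local}
\int_K\Tr|\eta A_k\eta|\,dk\le C\|A\|_1\qquad(A\in\cN).
\end{equation}
To see this, use the polar decomposition to write $A=A'A''$ with $\tr(A'A'^*)=\tr(A''^*A'')=\|A\|_1$. Apply the Cauchy--Schwarz inequality to the Hilbert--Schmidt norms of $\eta A_k'$ and $A_k''\eta$, and bound $\eta^2$ by a finite sum of translates of $\chi$.

Up to the constant factors in \eqref{F}, the form $(k^*F^\wedge(t))(x)$ is the ordinary supertrace of $\chi_xN\,\eta\,\Phi_t(x)_k\,\eta$. By \eqref{Local} and Theorem \ref{Estimate},
\[
\sup_{x\in U}\int_K\big|\partial_x^\alpha\,k^*\big(F^\wedge(t)-F^\wedge(t')\big)(x)\big|\,dk\le C_\alpha\big(\varepsilon(t)+\varepsilon(t')\big),\qquad t,t'\ge1.
\]
Integrate over $U$ and sum over a finite cover of $B$, writing $\varepsilon$ for the sum of the corresponding functions. Each $k$ preserves the Sobolev norm $\sum_{j\le m}\int_B|\nabla^j\omega|$ of $W^{m,1}(B)$. So for every $m$,
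\[
\|F^\wedge(t)-F^\wedge(t')\|_{W^{m,1}(B)}\le C_m\big(\varepsilon(t)+\varepsilon(t')\big).
\]
Since $W^{m+n+1,1}(B)\subset C^m(B)$ and $\varepsilon(t')\to0$, the forms $F^\wedge(t)$ converge to a smooth form $F^\wedge(\infty)$, with error $O(\varepsilon(t))$ in every $C^m(B)$. By the spectral theorem and dominated convergence in each fiber, the degree zero part of the limit is $\frac12\str_\Psi(N\Pi)$. Replacing $N$ by $1$ deals with $\str_\Psi(\Pi)$.
\end{proof}

\subsection{Application: smoothness of the torsion form}

\begin{dfn}[\cite{AGS,SS}]\label{Torsion}
The $L^2$-analytic torsion form is $\tau=\int_0^\infty I(t)\frac{dt}t$, where
\[
I(t)=-F^\wedge(t)+\frac{\str_\Psi(N\Pi)}2+\Big(\frac{\dim(Z)\str_\Psi(\Pi)}4-\frac{\str_\Psi(N\Pi)}2\Big)(1-2t)e^{-t}.
\]
\end{dfn}

In \cite{SS} the term $\dim(Z)\str_\Psi(\Pi)$ is printed with a further factor $\rk(E)$. That factor is already contained in $\str_\Psi(\Pi)$; compare \eqref{Zero}. Part (2) below holds with either constant.

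\begin{thm}\label{Main}
Suppose that the Novikov--Shubin invariant is positive or, more generally, that the family is of determinant class.
\begin{enumerate}
\item For a family of normal coverings, the integral defining $\tau$ converges absolutely in every $C^m(B)$. In particular $\tau\in\Gamma^\infty(\wedge^\bullet T^*B)$.
\item For an arbitrary action of $G$ on $B$, the same conclusion holds whenever $\tau$ is defined, that is, whenever the integral converges at each point of $B$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{Small} and Theorem \ref{Large}, there are smooth forms $c_0,\dots,c_J$ and $c_\infty=\frac12\str_\Psi(N\Pi)-F^\wedge(\infty)$ such that, for every $m$,
\begin{equation}\label{Finite}
\int_0^1\Big\|I(t)-\sum_{j=0}^Jc_jt^{-j/2}\Big\|_{C^m}\frac{dt}t+\int_1^\infty\|I(t)-c_\infty\|_{C^m}\frac{dt}t<\infty .
\end{equation}
It suffices to show that these forms vanish. In case (1), equation \eqref{Zero} says that $I(t)\to0$ as $t\to0$, so $c_0=\dots=c_J=0$, and $c_\infty=0$ by Theorem \ref{Large}. In case (2), if one of them were non-zero at some point, then \eqref{Finite} would force the integral to diverge at that point.
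\end{proof}

\begin{rem}
The proviso in (2) cannot be removed. When $G$ moves the base, $\str_\Psi$ depends on $\chi$, and $\tau$ may fail to exist even for closed fibers. Let $M=S^1\times S^2\to S^1$, with $E$ the trivial line bundle and $G=\mathbb Z/2$ acting by a half-turn of $S^1$. Take a product metric for which $S^2$ has area $1$ and non-constant curvature $\kappa$. Put $\psi=1-\kappa/4\pi$ and $\chi(x,z)=\frac12+\delta\cos(x)\psi(z)$, with $\delta>0$ small. The Hodge star and the local Gauss--Bonnet theorem give
\[
\lim_{t\to0}I(t)=\int_{S^2}\chi\psi=\delta\cos(x)\int_{S^2}\psi^2,
\]
which is not identically zero. For every action and every $\chi$, however, \eqref{Finite} shows that the finite part of the integral is a smooth form.
\end{rem}

\begin{rem}
If $\sup_x\theta_x(t)=O(t^{-\gamma})$, then the measure in Lemma \ref{Eps} satisfies $\nu((0,\mu])=O(\mu^\gamma)$. For $0<\gamma'<\min(\gamma,\frac12)$, the bound $(1+t\mu/4)^{-1/2}\le(t\mu/4)^{-\gamma'}$ gives $\varepsilon(t)=O(t^{-\gamma'})$. Hence $F^\wedge(t)-F^\wedge(\infty)=O(t^{-\gamma'})$ in every $C^m(B)$, with an exponent independent of $m$ and of $\dim B$.
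\end{rem}

\end{document}
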